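\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\qe}{\mathfrak{q}}
\newcommand{\CalA}{\mathcal A}
\newcommand{\CalC}{\mathcal C}
\newcommand{\CalX}{\mathcal X}
\newcommand{\CalZ}{\mathcal Z}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bS}{{\bf S}}
\newcommand{\tY}{\tilde Y}
\newcommand{\btY}{\tilde{\bf Y}}
\newcommand{\sh}[1]{{}^{[#1]}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Noncommutative Jacobi identity,\\ and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the noncommutative Jacobi identity of Grekov and Nekrasov. A two-term relation moves the middle factor of the triple product to one end, and multiplying out what remains lists the Young diagrams row by row. The argument gives an exact finite form of the identity. The bilinear identity of the same authors follows by cancelling factors.
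\end{abstract}

\tableofcontents

\section{Introduction}

The $q$-characters of four dimensional quiver gauge theories of type $\hat A_r$ are infinite sums over Young diagrams \cite{N}. Their generating series is a difference operator of infinite order, which factorizes into operators of first order. A noncommutative theta product of this kind appears in the work of Nekrasov, Pestun and Shatashvili \cite{NPS}. Grekov and Nekrasov \cite{GN} formulated and proved the underlying algebraic statement, the noncommutative Jacobi identity. Its uses in integrable systems are reviewed in \cite{G}. Zenkevich \cite{Z} obtained a version for $qq$-characters from the Miura $R$-matrices of the quantum toroidal algebra; that version is neither used nor reproved here.

In this paper we give a simpler proof of the identity of \cite{GN}, in its full generality. The original proof expands the two halves of the product separately. It therefore needs the boson-fermion bijection between charged partitions and pairs of finite sets, an analysis of where the resulting cut meets the boundary of the diagram, and a treatment of one piece by columns and of the other by rows. We avoid all three by merging the two halves \emph{before} expanding. This is possible because both kinds of factors are ratios of consecutive members of the single sequence $v_n=Y_{n,0}\bS^n$, so that the merging is the equality
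\[
(1+v_nv_{n-1}^{-1})\,v_{n-1}=v_n\,(1+v_n^{-1}v_{n-1})\, .
\]

The strategy is that of Cauchy and Gauss, who derived the commutative triple product from the finite $q$-binomial theorem, see \cite{C} and \cite[\S 10.4]{AAR}. Expanding an ordered product of first order difference operators is a familiar way to produce $q$-characters \cite{FR}, and weighted sums over the diagrams in a rectangle are the coefficients of Schlosser's noncommutative binomial theorem \cite{S}. Telescoping along rows is already used in \cite{GN}. What we add is the observation that the step of Cauchy and Gauss survives in the noncommutative setting. No result of these papers is assumed.

The plan is the following. Section {\bf 2} contains the proof of the Jacobi identity, and then of the bilinear identity. Section {\bf 3} records two consequences. Section {\bf 4} interprets the product as an entry of a product of $2\times 2$ matrices. The proof of the Jacobi identity is entirely contained in \S\ref{sec:main}.

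\section{Noncommutative identities}

\subsection{Jacobi identity and one-sided products}

Let $\Lambda$ be the set of all partitions, and $\Lambda_{k,l}$ the set of those with at most $k$ rows and at most $l$ columns. A box $(a,b)\in\lambda$ lies in row $a$ and column $b$, so $1\le b\le\lambda_a$. Jacobi's identity can be written as
\beq
\prod_{n=1}^{\infty}\big(1+z\qe^{n-\frac12}\big)\big(1+z^{-1}\qe^{n-\frac12}\big)
=\sum_{M\in\BZ}\,\sum_{\lambda\in\Lambda} z^M\qe^{\frac{M^2}{2}+|\lambda|}\, .
\label{eq:jacobi}
\eeq
The classical proof truncates the product and uses $1+z\qe^{r}=z\qe^{r}(1+z^{-1}\qe^{-r})$ to turn it into a monomial times a product of factors linear in $z^{-1}$. We shall do the same.

\subsection{Noncommutative Jacobi identity}\label{sec:main}

The setting is that of \cite{GN}. Let $\CalA$ be an associative algebra with unit, and $\CalC\subset\CalA$ a commutative subalgebra. Let $\bY=\Vert Y_{a,b}\Vert_{a,b\in\BZ}$ be a matrix of invertible elements of $\CalC$. Put
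\beq
\CalX_\lambda(\bY)=Y_{0,0}\prod_{(a,b)\in\lambda}\frac{Y_{a-1,b}}{Y_{a-1,b-1}}\,\frac{Y_{a,b-1}}{Y_{a,b}}\, ,
\qquad
\CalX(\bY)=\sum_{\lambda\in\Lambda}\CalX_\lambda(\bY)\, ,
\label{eq:X}
\eeq
and $\sh{M}\bY=\Vert Y_{a+M,b}\Vert$, $\ \bY^{[M]}=\Vert Y_{a,b+M}\Vert$.

\medskip
{\bf Lemma.} \emph{If $\lambda$ has at most $k$ rows, then}
\beq
\CalX_\lambda(\sh{M}\bY)=Y_{M+k,0}\prod_{a=1}^{k}\frac{Y_{M+a-1,\lambda_a}}{Y_{M+a,\lambda_a}}\, .
\label{eq:rows}
\eeq

{\bf Proof.} We may take $M=0$. The product over row $a$ in \eqref{eq:X} telescopes to $\frac{Y_{a-1,\lambda_a}}{Y_{a,\lambda_a}}\cdot\frac{Y_{a,0}}{Y_{a-1,0}}$, even if the row is empty. The second fractions, multiplied by $Y_{0,0}$, telescope to $Y_{k,0}$. $\blacksquare$

\medskip
Now suppose that an invertible element $\bS\in\CalA$ satisfies
\beq
\bS\, Y_{a,b}\,\bS^{-1}=Y_{a+1,b+1}\, .
\label{eq:S}
\eeq
For \emph{all} $n\in\BZ$ define
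\[
\alpha_n=\frac{Y_{n,0}}{Y_{n,1}}\,\bS\, ,\qquad
\beta_n=\frac{Y_{-1,n}}{Y_{0,n}}\,\bS^{-1}\, .
\]
The two products of \cite{GN} are
\[
\begin{aligned}
\CalZ(\bY)&=\overleftarrow{\prod_{n=1}^{\infty}}(1+\alpha_n)\cdot Y_{0,0}\cdot\overrightarrow{\prod_{n=0}^{\infty}}(1+\beta_n)\, ,\\
\CalZ^{\sf T}(\bY)&=\overleftarrow{\prod_{n=0}^{\infty}}\Big(1+\bS\,\frac{Y_{-1,n}}{Y_{0,n}}\Big)\cdot Y_{0,0}\cdot\overrightarrow{\prod_{n=1}^{\infty}}\Big(1+\bS^{-1}\frac{Y_{n,0}}{Y_{n,1}}\Big)\, ,
\end{aligned}
\]
where $n$ increases in the direction of the arrow. For $K,L\ge0$ we truncate the first one to
\[
\CalZ_{K,L}=(1+\alpha_K)\cdots(1+\alpha_1)\;Y_{0,0}\;(1+\beta_0)\cdots(1+\beta_{L-1})\, .
\]

{\bf Theorem 1.} \emph{For all $K,L\ge 0$,}
\beq
\CalZ_{K,L}=\sum_{M=-L}^{K}\ \sum_{\lambda\in\Lambda_{K-M,\,L+M}}\CalX_\lambda(\sh{M}\bY)\,\bS^M\, .
\label{eq:finite}
\eeq
\emph{Consequently, the noncommutative Jacobi identities}
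\beq
\CalZ(\bY)=\sum_{M\in\BZ}\CalX(\sh{M}\bY)\,\bS^M\, ,\qquad
\CalZ^{\sf T}(\bY)=\sum_{M\in\BZ}\CalX(\bY^{[M]})\,\bS^M
\label{eq:main}
\eeq
\emph{hold term by term: when fully expanded, the two sides consist of the same terms with the same multiplicities. In particular they hold in $\CalA$, for any Hausdorff topology in which either expansion converges unconditionally.}

\medskip
{\bf Proof.} \emph{Move the middle factor.} Put $v_n=Y_{n,0}\bS^n$. By \eqref{eq:S},
\beq
\alpha_nv_{n-1}=\frac{Y_{n,0}}{Y_{n,1}}\,Y_{n,1}\,\bS^n=v_n\, ,\qquad
v_n\beta_{-n}=Y_{n,0}\,\frac{Y_{n-1,0}}{Y_{n,0}}\,\bS^{n-1}=v_{n-1}\, .
\label{eq:ratios}
\eeq
Hence $(1+\alpha_n)\,v_{n-1}=v_{n-1}+v_n=v_n\,(1+\beta_{-n})$. Starting from $v_0=Y_{0,0}$ and using this for $n=1,\dots,K$, we get
\beq
\CalZ_{K,L}=v_K\,(1+\beta_{-K})(1+\beta_{-K+1})\cdots(1+\beta_{L-1})\, .
\label{eq:onesided}
\eeq

\emph{Multiply out.} The terms of \eqref{eq:onesided} are $v_K\beta_{n_k}\cdots\beta_{n_1}$, where $0\le k\le K+L$ and $L>n_1>\dots>n_k\ge-K$. Substitute
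\[
M=K-k\, ,\qquad \lambda_a=n_a+M+a\, .
\]
The inequalities become $L+M\ge\lambda_1\ge\dots\ge\lambda_k\ge0$, so $(M,\lambda)$ runs exactly once through the range of summation in \eqref{eq:finite}. The total power of $\bS$ to the left of $\beta_{n_a}$ is $K-(k-a)=M+a$. Moving all powers of $\bS$ to the right, and then using \eqref{eq:rows}, we find
\[
v_K\,\beta_{n_k}\cdots\beta_{n_1}
=Y_{M+k,0}\prod_{a=1}^{k}\frac{Y_{M+a-1,\lambda_a}}{Y_{M+a,\lambda_a}}\ \bS^M
=\CalX_\lambda(\sh{M}\bY)\,\bS^M\, .
\]
This proves \eqref{eq:finite}.

\emph{Remove the truncation.} The terms on both sides of \eqref{eq:finite} lie in the group $G$ generated by $\bS$ and the $Y_{a,b}$. Our hypotheses are relations in $G$, so \eqref{eq:finite} also holds in the group ring $\BZ[G]$, where it says that the two lists of terms agree. As $K$ and $L$ grow, these lists increase and exhaust the terms of the two sides of the first identity in \eqref{eq:main}.

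The second identity is the first one for the transposed matrix $\bY^{\sf T}$, which also obeys \eqref{eq:S}. Indeed, $\CalX_\lambda\big(\sh{M}(\bY^{\sf T})\big)=\CalX_{\lambda^t}(\bY^{[M]})$ by the symmetry of \eqref{eq:X}. Also $\CalZ(\bY^{\sf T})=\CalZ^{\sf T}(\bY)$, because transposition turns $\alpha_{n+1}$ into $\bS\,Y_{-1,n}/Y_{0,n}$ and $\beta_{n-1}$ into $\bS^{-1}Y_{n,0}/Y_{n,1}$. $\blacksquare$

\subsection{Noncommutative Hirota identity}

The bilinear identity of \cite{GN} is proved there with a sign-reversing involution from \cite{GN0}. It can also be read off from \eqref{eq:onesided}, in the way the relation $\sum_k(-1)^ke_kh_{n-k}=0$, $n>0$, is read off from the generating functions of the elementary and complete symmetric polynomials.

Let $\btY=\Vert\tY_{a,b}\Vert$ be a second matrix of invertible elements of $\CalC$, with
\beq
\bS\,\tY_{a,b}\,\bS^{-1}=\tY_{a-1,b}\, ,\qquad
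\frac{\tY_{1,n}}{\tY_{0,n}}=\frac{Y_{1,n}}{Y_{0,n}}\quad(n\in\BZ)\, .
\label{eq:tilde}
\eeq

{\bf Theorem 2.} \emph{For all $K\ge1$ and $L\ge0$,}
\beq
\sum_{M=-K}^{L}(-1)^M\sum_{\lambda\in\Lambda_{K+M,\,L-M}}\ \sum_{\mu\in\Lambda_{L-M,\,L}}
\CalX_\lambda(\sh{-M}\bY)\,\CalX_\mu(\sh{M+1}\btY)=0\, .
\label{eq:hirotafinite}
\eeq
\emph{Consequently, term by term,}
\beq
\sum_{\lambda,\mu\in\Lambda,\ M\in\BZ}(-1)^M\,\CalX_\lambda(\sh{-M}\bY)\,\CalX_\mu(\sh{M+1}\btY)=0\, .
\label{eq:hirota}
\eeq

{\bf Proof.} We work with formal Laurent series over $\CalA$ in a central variable $t$. Equations \eqref{eq:onesided} and \eqref{eq:finite}, with $t^{-1}\bS$ in place of $\bS$, give
\[
E:=t^{-K}v_K(1+t\beta_{-K})\cdots(1+t\beta_{L-1})
=\sum_{M=-K}^{L}t^M\sum_{\lambda\in\Lambda_{K+M,\,L-M}}\CalX_\lambda(\sh{-M}\bY)\,\bS^{-M}\, .
\]
By \eqref{eq:S} and \eqref{eq:tilde} we have $\beta_{n-1}=\bS^{-1}\,\tY_{0,n}/\tY_{1,n}$. The Lemma, which does not involve \eqref{eq:S}, applies to $\btY$ and gives, for $\mu_1\ge\dots\ge\mu_k\ge0$,
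\[
\beta_{\mu_1-1}\cdots\beta_{\mu_k-1}\,\tY_{1,0}
=\tY_{k+1,0}\prod_{a=1}^{k}\frac{\tY_{a,\mu_a}}{\tY_{a+1,\mu_a}}\ \bS^{-k}
=\CalX_\mu(\sh{1}\btY)\,\bS^{-k}\, .
\]
Expanding geometric series, we obtain
\[
H:=(1+t\beta_{L-1})^{-1}\cdots(1+t\beta_{-1})^{-1}\,\tY_{1,0}
=\sum_{k\ge0}(-t)^k\sum_{\mu\in\Lambda_{k,L}}\CalX_\mu(\sh{1}\btY)\,\bS^{-k}\, .
\]
In $EH$ the inverse factors cancel, leaving
\[
EH=t^{-K}v_K\,(1+t\beta_{-K})\cdots(1+t\beta_{-2})\,\tY_{1,0}\, .
\]
There are $K-1$ linear factors here, so only negative powers of $t$ occur, and the coefficient of $t^L$ vanishes. Since $\bS^{-M}\CalX_\mu(\sh{1}\btY)\,\bS^{M}=\CalX_\mu(\sh{M+1}\btY)$, that coefficient is the left side of \eqref{eq:hirotafinite} times $(-1)^L\bS^{-L}$. This proves \eqref{eq:hirotafinite}.

Read in the group ring as before, \eqref{eq:hirotafinite} says that the products $\CalX_\lambda\CalX_\mu$ with even $M$ and those with odd $M$ form the same list. The ranges of summation increase with $K,L$ and exhaust $\Lambda\times\BZ\times\Lambda$, which gives \eqref{eq:hirota}. $\blacksquare$

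\section{First applications}

\subsection{The finite triple product}

Take $Y_{a,b}=\qe^{(a-b)^2/2}$ and $\bS=z$. Then $\alpha_n=z\qe^{n-\frac12}$, $\beta_n=z^{-1}\qe^{n+\frac12}$, and every box in \eqref{eq:X} has weight $\qe$. The generating function of the partitions in a rectangle is a Gaussian binomial coefficient. So \eqref{eq:finite} becomes the classical finite form of \eqref{eq:jacobi}, often named after MacMahon:
\[
\prod_{n=1}^{K}\big(1+z\qe^{n-\frac12}\big)\prod_{n=1}^{L}\big(1+z^{-1}\qe^{n-\frac12}\big)
=\sum_{M=-L}^{K}z^M\qe^{\frac{M^2}{2}}\begin{bmatrix}K+L\\ L+M\end{bmatrix}_{\qe}\, .
\]

\subsection{Convergence}

Let $\CalA$ be a Banach algebra, and suppose that $\sum_{n\ge1}\Vert\alpha_n\Vert$ and $\sum_{n\ge0}\Vert\beta_n\Vert$ are finite. Theorem 1 gives
\[
\sum_{M,\lambda}\big\Vert\CalX_\lambda(\sh{M}\bY)\,\bS^M\big\Vert
\le\Vert Y_{0,0}\Vert\,\prod_{n\ge1}\big(1+\Vert\alpha_n\Vert\big)\prod_{n\ge0}\big(1+\Vert\beta_n\Vert\big)<\infty\, .
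\]
Thus the sum over partitions converges absolutely, and its value is $\CalZ(\bY)=\lim_{K,L\to\infty}\CalZ_{K,L}$.

\section{Transfer matrix interpretation}

By \eqref{eq:ratios}, $\alpha_n=v_nv_{n-1}^{-1}$ and $\beta_{-n}=v_n^{-1}v_{n-1}$. So $\CalZ_{K,L}$ makes sense for an arbitrary sequence of invertible elements $v_n$ of any ring, with no commutation relations at all. It is one way of bracketing the chain
\beq
v_K\,\big(v_K^{-1}+v_{K-1}^{-1}\big)\,v_{K-1}\cdots v_{1-L}\,\big(v_{1-L}^{-1}+v_{-L}^{-1}\big)\,v_{-L}\, ,
\label{eq:chain}
\eeq
namely the one in which $v_n$ joins the bracket to its right for $n>0$, and the bracket to its left for $n<0$. Formula \eqref{eq:onesided} is another bracketing.

Consider the matrices
\[
T_n=\begin{pmatrix}1&v_n\\ v_n^{-1}&1\end{pmatrix}
=\begin{pmatrix}1\\ v_n^{-1}\end{pmatrix}v_n\begin{pmatrix}v_n^{-1}&1\end{pmatrix}.
\]
The factorized form shows that \eqref{eq:chain} is the upper right entry of $T_KT_{K-1}\cdots T_{-L}$. We can also compute that entry by recording the positions $m_i$ at which an off-diagonal element is used. The result is
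\beq
\CalZ_{K,L}=\sum_{d\ge0}\ \sum_{K\ge m_0>m_1>\dots>m_{2d}\ge-L}
v_{m_0}\,v_{m_1}^{-1}\,v_{m_2}\cdots v_{m_{2d-1}}^{-1}\,v_{m_{2d}}\, .
\label{eq:free}
\eeq
This is a form of the Jacobi identity in the group ring of a free group. Its terms are the words $v_K\beta_{n_k}\cdots\beta_{n_1}$ of \S\ref{sec:main}, after cancelling adjacent inverse letters. The commutativity of $\CalC$ is needed only to rewrite these words as the products over boxes \eqref{eq:X}.

\end{document}
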